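# A short proof that cliques maximize subgraph counts for a given number of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir recently characterized the graphs $H$ for which, for all large $n$, the complete graph $K_n$ is the unique graph with $\binom n2$ edges containing the most copies of $H$. We give a short proof by repeatedly deleting a vertex of minimum degree. It uses Hall's theorem and the Cauchy–Schwarz inequality, and it needs no stability theorem and no case analysis of the components of $H$. It also gives a bound of Lovász type for every sufficiently large number of edges.

## 1. Introduction

All graphs are finite and simple and have no isolated vertices. When we delete a vertex, we also discard any vertices that become isolated.

Fix a graph $H$ with $v$ vertices. An *embedding* of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges to edges, and $\operatorname{emb}(H,G)$ is the number of embeddings. Thus $\operatorname{emb}(H,K_n)=(n)_v$, where $(x)_v=x(x-1)\cdots(x-v+1)$.

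The *fractional independence number* $\alpha^*(H)$ is the maximum of $\sum_a w(a)$ over all $w:V(H)\to[0,1]$ with $w(a)+w(b)\le 1$ for every edge $ab$. Taking $w\equiv\frac12$ shows that $\alpha^*(H)\ge v/2$.

**Theorem 1 (Meir [10]).** *The following are equivalent.*

1. *For all sufficiently large $n$, $K_n$ is the unique graph $G$ with $\binom n2$ edges that maximizes $\operatorname{emb}(H,G)$.*
2. *$\alpha^*(H)=v/2$ and $H$ is not a matching.*

### Previous results

Alon [1] showed that the maximum of $\operatorname{emb}(H,G)$ over graphs with $m$ edges has order $m^{\alpha^*(H)}$, and that it equals $(1+O(m^{-1/2}))(2m)^{v/2}$ when $\alpha^*(H)=v/2$. Friedgut and Kahn [6] extended the order of magnitude to hypergraphs. Kuang, Sun, Wang and Zeng [9] proved that the leading constant always exists.

For complete $H$, the exact maximum is due to Erdős and Hanani [5]. In that case Lovász's form of the Kruskal–Katona theorem (see [8]) gives $\operatorname{emb}(H,G)\le (x)_v$ whenever $e(G)=\binom x2$ with $x\ge v$ real. Bollobás and Sarkar [3] proved statement 1 for the path with three edges and all $n\ge5$.

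To our knowledge, the only previous proof of Theorem 1 is Meir's. It reduces to the case where $H$ is a disjoint union of odd cycles, three-edge paths and edges. It then finds a near-clique in an extremal graph, using stability theorems of Harel, Mousset and Samotij [7] and of Basak and Karmakar [2]. Three further structural lemmas, each with its own case analysis of the components, complete the argument.

### What is new

We prove Theorem 1 without that reduction, the stability theorems or the case analyses. We in fact prove the following stronger form of its main implication, in which $x$ need not be an integer.

**Theorem 2.** *Suppose that $\alpha^*(H)=v/2$ and $H$ is not a matching. There is a constant $B=B(H)$ such that every graph $G$ with $e(G)=\binom x2>B$, where $x\ge1$ is real, satisfies*
$$\operatorname{emb}(H,G)\le (x)_v,$$
*with equality if and only if $G$ is complete.*

Here is the idea. Put $s=\sqrt{2e(G)}$. The bound $(x)_v$ grows by about $vs^{v-2}$ per edge. A vertex whose degree is less than $s$ by a large constant lies in fewer embeddings than its edges should earn at this rate (Lemma 5). Deleting it from a counterexample therefore gives a worse counterexample, and this cannot go on for long. If there is no such vertex, then $G$ is almost complete. Each missing edge then costs about $2e(H)s^{v-2}>vs^{v-2}$ embeddings, so $G$ is not a counterexample.

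Lemmas 3 and 4 below are standard, and we include their proofs. The first goes back to Tutte [12]. The second is a special case of Shearer's inequality [4], which Friedgut and Kahn [6] applied to subgraph counts. The final descent is a form of Simonovits's progressive induction [11]. Meir's proof also examines a vertex of minimum degree, and its last step uses a greedy count and the inequality $2e(H)>v$, as we do in Case 2 of Lemma 6. The new ingredients are Lemma 5, which assumes nothing about the structure of $G$, and the induction over all numbers of edges.

## 2. Embeddings through one vertex

In Sections 2 and 3 we assume that $\alpha^*(H)=v/2$ and that $H$ is not a matching. Then $H$ has a vertex of degree at least two, so
$$v\ge3\qquad\text{and}\qquad 2e(H)>v.$$

**Lemma 3.** *There is a permutation $\sigma$ of $V(H)$ such that $\sigma(a)$ is adjacent to $a$ for every $a$.*

*Proof.* Let $S\subseteq V(H)$, and let $T$ be the set of vertices with a neighbour in $S$. Put $w=\frac12(1+\mathbf 1_S-\mathbf 1_T)$. For every edge $ab$ we have $\mathbf 1_S(a)\le\mathbf 1_T(b)$ and $\mathbf 1_S(b)\le\mathbf 1_T(a)$, so $w(a)+w(b)\le1$. Hence $\frac12(v+|S|-|T|)\le\alpha^*(H)=v/2$, that is, $|T|\ge|S|$. By Hall's theorem, the neighbourhoods of the vertices of $H$ have distinct representatives. ∎

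Fix such a $\sigma$. It has no fixed points.

**Lemma 4.** *Let $\Phi$ be a set of maps $V(H)\to V(G)$, and for $a\in V(H)$ let*
$$P_a=\{(\varphi(a),\varphi(\sigma(a))):\varphi\in\Phi\}.$$
*Then $|\Phi|\le\prod_{a\in V(H)}|P_a|^{1/2}$.*

*Proof.* Let $M_a$ be the $0/1$ matrix of $P_a\subseteq V(G)^2$. Its Frobenius norm is $\|M_a\|=|P_a|^{1/2}$. The number of all maps $\psi$ with $(\psi(a),\psi(\sigma(a)))\in P_a$ for every $a$ is the product of $\operatorname{tr}(M_{a_1}\cdots M_{a_\ell})$ over the cycles $(a_1\,\dots\,a_\ell)$ of $\sigma$. Cauchy–Schwarz gives $\operatorname{tr}(XY)\le\|X\|\|Y\|$ and $\|XY\|\le\|X\|\|Y\|$. Since $\ell\ge2$, each trace is at most $\|M_{a_1}\|\cdots\|M_{a_\ell}\|$. ∎

**Lemma 5.** *Let $G$ have $m$ edges, let $s=\sqrt{2m}$, and let $u$ be a vertex of degree $d\le s$. The number of embeddings of $H$ in $G$ whose image contains $u$ is at most*
$$d\,s^{v-3}\Big(vs-\frac{s-d}{4}\Big).$$

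*Proof.* For $c\in V(H)$, apply Lemma 4 to the set $\Phi_c$ of embeddings that send $c$ to $u$. Each $P_a$ consists of ordered edges of $G$, so $|P_a|\le s^2$. For the two vertices $a=c$ and $a=\sigma^{-1}(c)$, one coordinate is fixed to be $u$, so $|P_a|\le d$. Hence
$$|\Phi_c|\le d\,s^{v-2}.$$

For one choice of $c$ we can do better. Take a vertex $b$ of $H$ of degree at least two, and let $c$ be a neighbour of $b$ other than $\sigma(b)$. Then $b\notin\{c,\sigma^{-1}(c)\}$, and every ordered edge in $P_b$ starts in the neighbourhood $N_G(u)$. An edge can occur in $P_b$ in both orders only if it lies inside $N_G(u)$. Therefore
$$|P_b|\le m+\binom d2\le s\cdot\frac{s+d}2\le\Big(\frac{3s+d}4\Big)^2,$$
by $d\le s$ and the AM–GM inequality. For this $c$, one factor $s$ in the bound on $|\Phi_c|$ thus improves to $s-(s-d)/4$. Summing over all $v$ choices of $c$ proves the lemma. ∎

## 3. Proof of Theorem 2

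Define $f$ on $[0,\infty)$ by $f\big(\binom x2\big)=(x)_v$ for real $x\ge1$, and put
$$D(G)=\operatorname{emb}(H,G)-f(e(G)).$$
Complete graphs have $D=0$. We must show that all other graphs with sufficiently many edges have $D<0$.

We first record how fast $f$ grows. Let $s=\sqrt{2m}$ and fix $C>0$. If $\big|\binom x2-m\big|\le Cs$, then $x=s+O(1)$, and so
$$f'\Big(\binom x2\Big)=\frac{vx^{v-1}+O(x^{v-2})}{x-\frac12}=s^{v-3}\big(vs+O(1)\big).$$
By the mean value theorem, for large $m$,
$$f(m+r)-f(m)=r\,s^{v-3}\big(vs+O(1)\big)\qquad\text{whenever }|r|\le Cs, \tag{1}$$
where the implied constant depends only on $v$ and $C$.

**Lemma 6.** *There is an $m_0=m_0(H)$ such that every non-complete graph $G$ with $m\ge m_0$ edges either satisfies $D(G)<0$ or has a vertex $u$ with*
$$D(G-u)\ge D(G)+\deg(u).$$

*Proof.* By (1) with $C=1$, there is a constant $L=L(v)>0$ such that, for large $m$,
$$f(m)-f(m-d)\ge d\,s^{v-3}(vs-L)\qquad\text{for }0\le d\le s. \tag{2}$$
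Put $K=4L+4$, and let $m$ be large in terms of $H$ and $K$. Let $u$ be a vertex of minimum degree $d$ in $G$.

*Case 1: $d\le s-K$.* By Lemma 5, deleting $u$ destroys at most $d\,s^{v-3}(vs-L-1)$ embeddings. Together with (2), this gives
$$D(G-u)-D(G)\ge d\,s^{v-3}\ge d.$$

*Case 2: $d>s-K$.* Let $G$ have $p$ vertices. Since $pd\le 2m\le p^2$, we have
$$s\le p\le \frac{s^2}{s-K}\le s+2K.$$
So each vertex is non-adjacent to at most $p-d\le3K$ vertices, itself included. The number $t=\binom p2-m$ of non-edges therefore satisfies $1\le t\le 3Kp/2\le3Ks$.

We count injections $V(H)\to V(G)$ that are not embeddings. Choose an edge of $H$ and map it onto a non-edge of $G$, in one of $2e(H)t$ ways. Then map the other $v-2$ vertices in a fixed order, each to a common neighbour of all earlier images. There are at least $s-3Kv$ choices at each step. The image spans exactly one non-edge, so the injection determines the edge of $H$ that we chose, and no injection is counted twice. Hence
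$$\operatorname{emb}(H,G)\le(p)_v-2e(H)\,t\,(s-3Kv)^{v-2}.$$
Now $(p)_v=f(m+t)$, so (1) with $C=3K$ gives
$$D(G)\le t\,s^{v-3}\big((v-2e(H))\,s+O(1)\big),$$
where the implied constant depends only on $H$. This is negative for large $m$, because $t\ge1$ and $2e(H)>v$. ∎

*Proof of Theorem 2.* Call $G$ *bad* if it is not complete and $D(G)\ge0$. Let $B$ be an upper bound for $D(G)+e(G)$ over the finitely many graphs with fewer than $m_0$ edges. We show by induction on $e(G)$ that every bad graph satisfies
$$D(G)+e(G)\le B.$$

This holds by the choice of $B$ if $e(G)<m_0$. Otherwise Lemma 6 gives a vertex $u$ with $D(G-u)\ge D(G)+\deg(u)>0$. Since complete graphs have $D=0$, the graph $G-u$ is bad too. By induction,
$$D(G)+e(G)\le D(G-u)+e(G-u)\le B.$$

In particular, every bad graph has at most $B$ edges. ∎

## 4. Proof of Theorem 1

Statement 2 implies statement 1 by Theorem 2 with $x=n$.

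For the converse we use the standard constructions (compare [1, 6, 10]). Suppose that statement 2 fails, and let $m=\binom n2$ with $n$ large.

Suppose first that $H$ is a matching with $k$ edges. An embedding is determined by a sequence of $k$ distinct edges, each with an orientation. So $\operatorname{emb}(H,G)\le2^k(m)_k$ for every $G$ with $m$ edges. The matching with $m$ edges attains this bound, so $K_n$ is not the unique maximizer.

Otherwise $\alpha^*(H)>v/2$. Let $w$ attain $\alpha^*(H)$ and put $q=m/e(H)$. Replace each vertex $a$ of $H$ by $\lfloor q^{w(a)}\rfloor$ vertices, and each edge by a complete bipartite graph. The result has at most $e(H)q=m$ edges. Add disjoint edges to obtain a graph $G$ with exactly $m$ edges. Then, for large $n$,
$$\operatorname{emb}(H,G)\ge\prod_{a\in V(H)}\lfloor q^{w(a)}\rfloor\ge2^{-v}q^{\alpha^*(H)}>n^v\ge\operatorname{emb}(H,K_n),$$
since $q$ has order $n^2$ and $2\alpha^*(H)>v$. So $K_n$ is not a maximizer. ∎
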